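\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\HR}{\mathrm{HR}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\NR}{\mathrm{N^R}}
\newcommand{\Nc}{\mathrm{N}^{\square}}
\newcommand{\Ec}{\mathrm{E}^{\square}}
\newcommand{\Es}{\mathrm{E}^{\Delta}}

\begin{document}
\title{Rack homology, the circle and the coZinbiel relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Covez's theorem that the homology of a pointed rack is a coZinbiel coalgebra, and that the rack homology of a group maps to its Eilenberg-MacLane homology by a coalgebra morphism which is part of a long exact sequence. In a rack space the first coordinate of the cubes closes up into a circle. Crossing with this circle is a coderivation onto the reduced homology, and the coZinbiel relations then follow from the coassociativity and cocommutativity of the diagonal of a space. We also recover the bialgebra structures attached to abelian groups and to the linear group.
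\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Leibniz homology and Loday's conjecture}
Besides its Chevalley-Eilenberg homology, which is a cocommutative coalgebra, a Lie algebra has a Leibniz homology, which is a coZinbiel coalgebra \cite{Lod93,Lod95}. The second maps naturally to the first. J.-L. Loday conjectured that groups have an analogous theory lying over Eilenberg-MacLane homology, and predicted its form for abelian groups and for $\GL(R)$ \cite{Lod93,Lod03}. S. Covez \cite{Cov14} showed that the homology of pointed racks has most of the predicted properties.

\subsection*{Earlier proofs}
The difficult point is the coZinbiel structure. The cubical coproduct of the rack complex splits into two halves \cite{Cov12}, and one has to show that the flip exchanges them in homology. In \cite{Cov14} this is done by acyclic models. The models are quotients of cubes which are not acyclic in degree $1$, so their homology is first computed by an iterated Mayer-Vietoris argument, and the induction is started by hand in degrees $2$ and $3$. Covez, Farinati, Lebed and Manchon \cite{CFLM} later gave an algebraic proof, the simplest we know of. They present a differential graded bialgebra by generators and relations, identify the rack complex with a quotient of it, and construct two explicit homotopies, one for cocommutativity and one for the coZinbiel relation.

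\subsection*{Results}
We reprove the three theorems of the introduction of \cite{Cov14}, with the same operations and the same relative groups. The first is the main one. Throughout, $\Bbbk$ is a field, and it is omitted from the notation for homology.

\subsubsection*{The coZinbiel structure and the comparison with group homology}
\begin{theorem*}
Rack homology is a functor from pointed racks to connected coZinbiel coalgebras. For a group $G$ there is a natural morphism of cocommutative coalgebras $\mathrm{S}:\HR_\bullet(G)\to\HH_\bullet(G)$, onto in degree $1$, and a natural long exact sequence
\begin{align*}
\cdots\to\HH^{\mathrm{rel}}_{n+1}(G)\to\HR_n(G)\stackrel{\mathrm{S}_n}{\longrightarrow}\HH_n(G)\to\HH^{\mathrm{rel}}_n(G)\to\cdots
\end{align*}
\end{theorem*}

\subsubsection*{Abelian groups}
\begin{theorem*}
If $G$ is abelian, addition makes $\HR_\bullet(G)\simeq\mathrm{T}(\Bbbk[G\setminus\{0\}])$ a connected coZinbiel-associative bialgebra. In characteristic $0$, $\mathrm{S}$ is the canonical map to $\Lambda(G\otimes\Bbbk)$.
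\end{theorem*}

\subsubsection*{The linear group}
\begin{theorem*}
For a unital ring $R$, the direct sum of matrices makes $\HR_\bullet(\GL(R))$ a connected coZinbiel-associative bialgebra.
\end{theorem*}

The proof of the coZinbiel relations takes about a page, and it uses no models, no auxiliary bialgebra and no chain homotopy. The rack space receives a map from a product $S^1\times P$, and every homology class of positive degree is the image of a class $[S^1]\times u$. As $[S^1]$ is primitive, the coproduct of such a class is a sum of two terms. The flip exchanges them, because it fixes the diagonal of $P$.

The ingredients are known. The space $P$ is a pointed version of the extended rack space of Fenn, Rourke and Sanderson, to whom the degree shift \cite[Theorem 5.14]{FRS} and the map from $S^1\times P$ are due. Nosaka \cite{Nos} has recently used this map to study the Inoue-Kabaya map. Lemma \ref{coderivation} below is a dual form of an identity which Clauwens \cite[Proposition 11]{Cla} obtained from the cochain formula for the cup product. That such an identity produces a Zinbiel structure is the familiar mechanism of integration by parts, or of Rota-Baxter operators \cite{Agu,Uch}. Our contribution is to observe that these facts already prove Covez's theorem, a deduction we have not found in the literature. The maps in Sections \ref{groups}--\ref{linear} are those of \cite{Cov14}, and only their verification is shortened. No result of \cite{Cov14,CFLM,Cla} is assumed.

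\subsection*{Section 1: Coalgebras} We fix the definitions and list what is needed about the homology of spaces.

\subsection*{Section 2: $\mathbf{L}$-sets} The circle argument is given, for every $\mathbf{L}$-set.

\subsection*{Section 3: Rack homology and group homology} The proof of the main theorem is completed.

\subsection*{Sections 4 and 5: Abelian groups and the linear group} The other two theorems are deduced.

\subsection*{Appendix A: Cubical sets} This contains the notation and Serre's diagonal formula. The formula serves to identify our coproduct with that of \cite{Cov14}; the main theorem as stated above does not need it.

\section{Coalgebras}

Tensor products follow the Koszul sign rule, and $\tau(a\otimes b)=(-1)^{|a||b|}b\otimes a$.

\subsection{The homology of a space}\label{spaces}
For a space $Z$, the diagonal and the K\"unneth isomorphism define a coproduct $\Delta$ on $\HH_\bullet(Z)$, with counit the augmentation $c$. We use the following standard facts \cite[Chapter VII]{Dold}. This coalgebra is coassociative and cocommutative, continuous maps induce coalgebra morphisms, and so does the cross product $\HH_\bullet(Z)\otimes\HH_\bullet(Z')\to\HH_\bullet(Z\times Z')$. For degree reasons the fundamental class $z$ of $S^1=\mathbb{R}/\mathbb{Z}$ satisfies $\Delta z=z\otimes1+1\otimes z$.

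\subsection{coZinbiel coalgebras}\label{defzinb}
Let $H=\Bbbk1\oplus\overline{H}$ be a graded vector space with $\overline{H}$ in positive degrees, and let $c:H\to\Bbbk$ be the projection. A \textit{(counital) coZinbiel coproduct} is a degree $0$ map $\Delta_\prec:\overline{H}\to\overline{H}\otimes H$ such that
\begin{align*}
(\id\otimes c)\Delta_\prec=\id\qquad\text{and}\qquad(\Delta_\prec\otimes\id)\Delta_\prec=(\id\otimes\Delta)\Delta_\prec,
\end{align*}
where $\Delta1=1\otimes1$ and $\Delta=\Delta_\prec+\tau\Delta_\prec$ on $\overline{H}$. Projecting the second relation to $\overline{H}{}^{\otimes3}$ gives the usual coZinbiel relation for the reduced coproduct $a\mapsto\Delta_\prec a-a\otimes1$. The reduced coproduct lowers the degree in each factor, so $H$ is automatically \textit{connected} (conilpotent).

\subsection{coZinbiel-associative bialgebras}
Such a coalgebra is a \textit{coZinbiel-associative bialgebra} if it carries an associative product $\star$ with unit $1$ satisfying the \textit{semi-Hopf relation}, which we write as in \cite[Sections 4 and 5]{Cov14}:
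\begin{align}\label{semihopf}
\Delta_\prec(a\star b)=\Delta_\prec(a)\star\Delta(b)\qquad(a\in\overline{H},\ b\in H).
\end{align}

\section{$\mathbf{L}$-sets}

Following \cite{Cov14}, an \textit{$\mathbf{L}$-set} is a cubical set $Y$ with a single vertex in which $d_{1,0}=d_{1,1}$. We fix one in this section, and write $\overline{\HH}_\bullet(Y)$ for its homology in positive degrees.

\subsection{The circle}
Let $PY$ be the cubical set with $(PY)_n=Y_{n+1}$, whose faces and degeneracies of index $i$ are those of $Y$ of index $i+1$. The operators of index $1$, which have been left out, define cubical maps
\begin{align*}
p:=d_{1,0}=d_{1,1}:PY\to Y\qquad\text{and}\qquad s:=s_1:Y\to PY,\qquad\text{with }ps=\id.
\end{align*}
Restoring the first coordinate defines a map $[0,1]\times|PY|\to|Y|$ which equals $|p|$ at both ends. It therefore descends to
\begin{align*}
q:S^1\times|PY|\to|Y|,\qquad q\big(t,[y;t_1,\dots,t_n]\big)=[y;t,t_1,\dots,t_n].
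\end{align*}
For $u\in\HH_n(PY)$ we have $q_*(1\times u)=p_*u$, and we put
\begin{align*}
\theta(u):=q_*(z\times u)\in\HH_{n+1}(Y).
\end{align*}

\begin{lemma}\label{onto}
The map $\theta:\HH_\bullet(PY)\to\overline{\HH}_\bullet(Y)$ is onto, and its kernel is the image of $s_*$.
\end{lemma}

\begin{proof}
The map $q$ is cellular. It sends the product of the $1$-cell of $S^1$ with a cube $y$ of $PY$ to the cube $y$ of $Y$, with the same coordinates. So $\theta$ is induced by the map $\CC_n(PY)\to\CC_{n+1}(Y)$, $y\mapsto y$, which anticommutes with $d$ and which we also call $\theta$. Its source is the quotient of $\Bbbk Y_{n+1}$ by the images of $s_2,\dots,s_{n+1}$, and its target is the further quotient by the image of $s_1$. Hence
\begin{align*}
0\to\CC_\bullet(Y)\stackrel{s}{\longrightarrow}\CC_\bullet(PY)\stackrel{\theta}{\longrightarrow}\CC_{\bullet+1}(Y)\to0
\end{align*}
is an exact sequence of complexes, split by the chain map $p$. Since $d=0$ on $\CC_1(Y)$, the homology of the last term is $\overline{\HH}_\bullet(Y)$.
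\end{proof}

\begin{lemma}\label{coderivation}
$\Delta\theta=(\theta\otimes p_*+p_*\otimes\theta)\Delta$.
\end{lemma}

\begin{proof}
Write $\Delta u=\sum u'\otimes u''$. By \ref{spaces},
\begin{align*}
\Delta(z\times u)=\sum(z\times u')\otimes(1\times u'')+\sum(-1)^{|u'|}(1\times u')\otimes(z\times u'').
\end{align*}
Apply $q_*\otimes q_*$.
\end{proof}

\subsection{The coZinbiel structure}

\begin{theorem}\label{main}
There is a unique map $\Delta_\prec:\overline{\HH}_\bullet(Y)\to\overline{\HH}_\bullet(Y)\otimes\HH_\bullet(Y)$ such that
\begin{align}\label{def}
\Delta_\prec\theta=(\theta\otimes p_*)\Delta.
\end{align}
It is a coZinbiel coproduct, natural in $Y$, and $\Delta_\prec+\tau\Delta_\prec$ is the usual coproduct on $\overline{\HH}_\bullet(Y)$.
\end{theorem}

\begin{proof}
We have $(\theta\otimes p_*)\Delta s_*=(\theta s_*\otimes p_*s_*)\Delta=0$. By Lemma \ref{onto}, $\Delta_\prec$ exists and is unique. It is natural because $\theta$, $p$ and $\Delta$ are. As $\theta$ is onto, the relations can be checked after composing with it. The cocommutativity of $\HH_\bullet(PY)$ and Lemma \ref{coderivation} give
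\begin{align*}
(\Delta_\prec+\tau\Delta_\prec)\theta=(\theta\otimes p_*)\Delta+(p_*\otimes\theta)\tau\Delta=\Delta\theta.
\end{align*}
Its coassociativity gives
\begin{align*}
(\Delta_\prec\otimes\id)\Delta_\prec\theta&=(\theta\otimes p_*\otimes p_*)(\Delta\otimes\id)\Delta\\
&=(\theta\otimes p_*\otimes p_*)(\id\otimes\Delta)\Delta=(\id\otimes\Delta)\Delta_\prec\theta.
\end{align*}
Finally $(\id\otimes c)\Delta_\prec\theta=(\theta\otimes c)\Delta=\theta$.
\end{proof}

\subsection{The formula on chains}
We check that $\Delta_\prec$ is the half-shuffle coproduct of \cite{Cov14}. The notation is that of \ref{serre}.

\begin{proposition}\label{formula}
The coproduct $\Delta_\prec$ is induced by the chain map
\begin{align}\label{half}
y\mapsto\sum_{1\in A\subseteq\{1,\dots,n\}}\sgn(A)\,d_{A^c,0}\,y\otimes d_{A,1}\,y\qquad(y\in Y_n,\ n\geq1).
\end{align}
\end{proposition}

\begin{proof}
Regard $y$ as a cube of $PY$, and apply \eqref{serreformula} and then $\theta\otimes p$. The first coordinate stays free in the left factor and is set to $1$ in the right factor. Putting the index $1$ in front of $A$ does not change the sign, so the result is \eqref{half}. Thus \eqref{half} satisfies \eqref{def} on chains. It is a chain map because $\theta$ is onto on chains, and both $\theta$ and $(\theta\otimes p)\Delta$ anticommute with $d$.
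\end{proof}

\begin{remark*}
By Theorem \ref{main}, the remaining terms of \eqref{serreformula} induce $\tau\Delta_\prec$ in homology. Over a field, chain maps which agree in homology are homotopic. So $\CC_\bullet(Y)$ is coZinbiel up to homotopy, as in \cite[Theorem 2.3]{Cov14}.
\end{remark*}

\begin{remark*}
The argument also works in cohomology with coefficients in any commutative ring. Write $q^*a=1\times p^*a+z^*\times\theta^*a$, with $z^*$ dual to $z$. The split sequence of Lemma \ref{onto} shows that $\theta^*$ maps the cohomology of $Y$ in positive degrees bijectively onto the ideal $\ker s^*$. Define $\prec$ by $\theta^*(a\prec b)=\theta^*a\smile p^*b$. Then $(a\prec b)\prec b'=a\prec(b\smile b')$, and the multiplicativity of $q^*$ gives $a\smile b=a\prec b+(-1)^{|a||b|}b\prec a$. For unpointed racks and shelves, the setting of \cite{CFLM}, the nerve has no degeneracies. One then omits $s$, and $\theta$ is bijective.
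\end{remark*}

\section{Rack homology and group homology}\label{groups}

\subsection{Rack homology}
A \textit{pointed rack} is a set $X$ with an element $e$ and an operation $\lhd$ such that every $-\lhd y$ is bijective and
\begin{align*}
(x\lhd y)\lhd y'=(x\lhd y')\lhd(y\lhd y'),\qquad e\lhd x=e,\qquad x\lhd e=x.
\end{align*}
A group is a pointed rack for $g\lhd h=h^{-1}gh$. The \textit{nerve} $\NR X$ is the cubical set with $n$-cubes $X^n$ in which $s_i$ inserts $e$ in position $i$, $d_{i,0}$ deletes $x_i$, and
\begin{align*}
d_{i,1}(x_1,\dots,x_n)=(x_1\lhd x_i,\dots,x_{i-1}\lhd x_i,x_{i+1},\dots,x_n).
\end{align*}
By definition $\HR_\bullet(X)=\HH_\bullet(\NR X)$. Both first faces delete $x_1$, so $\NR X$ is an $\mathbf{L}$-set, and Theorem \ref{main} gives the first half of the main theorem.

\begin{theorem}\label{racks}
For a pointed rack $X$, $\HR_\bullet(X)$ is a connected coZinbiel coalgebra, naturally in $X$. Its symmetrized coproduct is that of the space $|\NR X|$.
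\end{theorem}

In \eqref{half}, the left factor is now $(x_a)_{a\in A}$. The right factor lists the $x_b$ with $b\notin A$, each acted on in turn by the $x_a$ with $a\in A$ and $a>b$, in increasing order. This is the formula of \cite[Section 3]{Cov14}.

\subsection{The cubical nerve of a group}
Let $G$ be a group. Let $\Ec G$ be the cubical set whose $n$-cubes are all functions $w:\{0,1\}^n\to G$, and $\Es G$ the simplicial set whose $n$-simplices are all functions $\{0,\dots,n\}\to G$. The group acts freely on both by left translation. The quotient $BG=G\backslash|\Es G|$ is the usual classifying space, and $\HH_\bullet(G)=\HH_\bullet(BG)$ as a coalgebra. The quotient $\Nc G=G\backslash\Ec G$ is the cubical nerve of $G$: the class of $w$ is the functor from the poset $\{0,1\}^n$ to $G$ which sends $a\leq b$ to $w(a)^{-1}w(b)$.

Triangulate $[0,1]^n$ as the nerve of this poset. A cube $w$ labels the vertices by elements of $G$, and so defines a simplicial map $[0,1]^n\to|\Es G|$. Face inclusions and coordinate projections are simplicial. These maps therefore glue to an equivariant cellular map $|\Ec G|\to|\Es G|$, which induces $T:|\Nc G|\to BG$.

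\begin{lemma}\label{triangulation}
The map $T$ is an isomorphism in homology.
\end{lemma}

\begin{proof}
For an $n$-cube $w$, define an $(n+1)$-cube by $hw(0,a)=e$ and $hw(1,a)=w(a)$. The operator $h$ preserves degenerate cubes, and $(dh+hd)w$ is $w$ minus the constant $n$-cube $e$, which is degenerate if $n>0$. So $\CC_\bullet(\Ec G)$ is a free $\Bbbk G$-resolution of $\Bbbk$, as is the bar resolution $\CC_\bullet(\Es G)$. An augmentation-preserving equivariant chain map between free resolutions is an equivariant homotopy equivalence \cite[I.7.5]{Bro}. Now take coinvariants.
\end{proof}

\subsection{The long exact sequence}
Define $j:\NR G\to\Nc G$ by sending $(g_1,\dots,g_n)$ to the class of
\begin{align}\label{w}
w(a_1,\dots,a_n)=g_1^{a_1}\cdots g_n^{a_n}.
\end{align}
Setting $a_i=0$ deletes $g_i$. Setting $a_i=1$ and moving $g_i$ to the far left conjugates $g_1,\dots,g_{i-1}$ by $g_i$. If $g_i=e$, then $w$ does not depend on $a_i$. So $j$ is a cubical map. It is injective, since the $g_i$ label the edges at the origin. Let $\HH^{\mathrm{rel}}_\bullet(G)$ be the homology of the pair $(|\Nc G|,|\NR G|)$.

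\begin{theorem}\label{les}
The map $\mathrm{S}:=T_*j_*:\HR_\bullet(G)\to\HH_\bullet(G)$ is a natural morphism of cocommutative coalgebras, and there is a natural exact sequence
\begin{align*}
\cdots\to\HH^{\mathrm{rel}}_{n+1}(G)\to\HR_n(G)\stackrel{\mathrm{S}_n}{\longrightarrow}\HH_n(G)\to\HH^{\mathrm{rel}}_n(G)\to\cdots
\end{align*}
\end{theorem}

\begin{proof}
The map $\mathrm{S}$ is induced by a natural map of spaces. The sequence is that of the pair, rewritten by means of Lemma \ref{triangulation}.
\end{proof}

The top simplices of $[0,1]^n$ correspond to the permutations $\sigma$. The vertices of such a simplex are obtained by raising the coordinates $\sigma(1),\dots,\sigma(n)$ in turn, and its orientation is $\sgn(\sigma)$. Reading the edge labels from \eqref{w} gives, in bar notation,
\begin{align}\label{S}
\mathrm{S}_n(g_1,\dots,g_n)=\sum_{\sigma\in\mathbb{S}_n}\sgn(\sigma)\,[g_1^\sigma|\cdots|g_n^\sigma].
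\end{align}
Here $g_i^\sigma$ is $g_{\sigma(i)}$ conjugated by the ordered product of the $g_k$ with $k\in\{\sigma(1),\dots,\sigma(i-1)\}$ and $k>\sigma(i)$. This is the map of \cite[Theorem 3.5]{Cov14}. In particular $\mathrm{S}_1(g)=[g]$, so $\mathrm{S}_1$ is onto. The main theorem is proved.

\begin{remark*}
The relative groups of \cite{Cov14} are taken modulo the cubes of $\Nc G$ for which, for every $k$, the face obtained by fixing the first $k$ coordinates does not depend on the chosen values. The cubes \eqref{w} have this property. Conversely, for a cube with this property, the label $g_i$ of the edge in direction $i$ starting at $(a_1,\dots,a_{i-1},0,\dots,0)$ does not depend on $a_1,\dots,a_{i-1}$, so the cube is of the form \eqref{w}. Our relative groups are therefore the same as his.
\end{remark*}

\section{Abelian groups}\label{abelian}

\subsection{The Pontryagin product}
Let $\mu:X\times X\to X$ be a morphism of pointed racks. For $x\in X^m$ and $y\in X^n$ put
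\begin{align*}
x\star y:=\big(\mu(x_1,e),\dots,\mu(x_m,e),\mu(e,y_1),\dots,\mu(e,y_n)\big).
\end{align*}

\begin{lemma}\label{product}
This formula induces a product on $\HR_\bullet(X)$ which satisfies \eqref{semihopf}.
\end{lemma}

\begin{proof}
If $x$ or $y$ is degenerate, so is $x\star y$. Since $\mu(x_i,e)\lhd\mu(e,y_k)=\mu(x_i,e)$, the face $d_{i,\eta}(x\star y)$ equals $(d_{i,\eta}x)\star y$ for $i\leq m$ and $x\star(d_{i-m,\eta}y)$ for $i>m$. Hence $\star$ is a chain map. Now let $m\geq1$. A subset $A\ni1$ of $\{1,\dots,m+n\}$ is a pair of subsets $A_1\ni1$ of $\{1,\dots,m\}$ and $A_2$ of $\{1,\dots,n\}$, and
\begin{align*}
\sgn(A)=(-1)^{|A_1^c||A_2|}\,\sgn(A_1)\,\sgn(A_2).
\end{align*}
The extra factor is the Koszul sign. So \eqref{half} and \eqref{serreformula} give \eqref{semihopf} on chains.
\end{proof}

\subsection{The bialgebra of an abelian group}

\begin{theorem}
Let $G$ be an abelian group and let $\mu$ be its addition. Then $\HR_\bullet(G)$ is a connected coZinbiel-associative bialgebra, and $\HR_n(G)\simeq\mathrm{T}^n(\Bbbk[G\setminus\{0\}])$. In characteristic $0$, $\mathrm{S}_n$ is the canonical map to $\Lambda^n(G\otimes\Bbbk)\simeq\HH_n(G)$.
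\end{theorem}

\begin{proof}
Conjugation is trivial, so $d=0$ and $\HR_n(G)$ has the basis $(G\setminus\{0\})^n$. The product $\star$ is concatenation, which is associative and unital, and Lemma \ref{product} applies. Formula \eqref{S} becomes $\sum\sgn(\sigma)[g_{\sigma(1)}|\cdots|g_{\sigma(n)}]$, the Pontryagin product of $[g_1],\dots,[g_n]$. In characteristic $0$, sending $g_1\wedge\cdots\wedge g_n$ to this product is an isomorphism $\Lambda^n(G\otimes\Bbbk)\to\HH_n(G)$ \cite[V.6.4]{Bro}.
\end{proof}

\section{The linear group}\label{linear}

Let $R$ be a unital ring. An injection $f$ of the positive integers into themselves defines an endomorphism $f_\#$ of $\GL(R)$, which moves the entry $(i,k)$ to $(f(i),f(k))$ and completes by the identity matrix. With $\alpha(i)=2i-1$ and $\beta(i)=2i$, the direct sum of matrices is the group morphism $\mu(M,M')=\alpha_\#(M)\,\beta_\#(M')$.

\begin{lemma}\label{inner}
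For an element $g$ of a pointed rack $X$, the map $-\lhd g$ induces the identity of $\HR_\bullet(X)$.
\end{lemma}

\begin{proof}
Put $h(x_1,\dots,x_n)=(-1)^n(x_1,\dots,x_n,g)$. Then $(dh+hd)x=(x_1\lhd g,\dots,x_n\lhd g)-x$.
\end{proof}

\begin{theorem}
With the product defined by $\mu$, $\HR_\bullet(\GL(R))$ is a connected coZinbiel-associative bialgebra.
\end{theorem}

\begin{proof}
By Lemma \ref{product}, only associativity and the unit remain to be checked. Three cycles $a,b,b'$ involve only matrices from some $\GL_N(R)$. The cycles $(a\star b)\star b'$ and $a\star(b\star b')$ are the concatenations of their images under $(\alpha\alpha,\alpha\beta,\beta)$ and $(\alpha,\beta\alpha,\beta\beta)$ respectively. In each triple the three injections have disjoint images. So some finitely supported permutation carries the first triple to the second on $\{1,\dots,N\}$. The two cycles are then conjugate by a permutation matrix, and homologous by Lemma \ref{inner}. Likewise $a\star1=\alpha_\#a$ and $1\star a=\beta_\#a$ are conjugate to $a$.
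\end{proof}

By Burgunder's theorem \cite{Bur}, a connected coZinbiel-associative bialgebra is free and cofree over its primitive part $\mathcal{P}$. As in \cite{Cov14}, it follows that $\HR_\bullet(\GL(R))\simeq\mathrm{T}(\mathcal{P})$.

\appendix

\section{Cubical sets}

\subsection{Realization and homology}
Let $\square$ be the category with objects $\{0,1\}^n$, generated by the maps which insert a coordinate $\eta\in\{0,1\}$ and those which delete a coordinate. A \textit{cubical set} is a functor $Y:\square^{\mathrm{op}}\to\mathbf{Set}$. It has faces $d_{i,\eta}:Y_n\to Y_{n-1}$ and degeneracies $s_i:Y_{n-1}\to Y_n$ for $1\leq i\leq n$. Its realization $|Y|$ is the quotient of $\coprod Y_n\times[0,1]^n$ by the corresponding identifications, and we write its points as $[y;t_1,\dots,t_n]$. It is a CW complex with one cell for each nondegenerate cube (see for instance \cite[Chapter 11]{BHS}). The cellular complex $\CC_\bullet(Y)$ is $\Bbbk Y_\bullet$ modulo the degenerate cubes, with $d=\sum_i(-1)^{i+1}(d_{i,1}-d_{i,0})$. Its homology is $\HH_\bullet(Y)=\HH_\bullet(|Y|)$.

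\subsection{Serre's diagonal}\label{serre}
For $A\subseteq\{1,\dots,n\}$, let $d_{A,\eta}$ be the iterated face which sets the coordinates in $A$ equal to $\eta$. Let $\sgn(A)$ be the sign of the permutation which lists $A$ and then its complement $A^c$, each in increasing order. The coproduct of $\HH_\bullet(|Y|)$ is induced by the chain map \cite{Ser}
\begin{align}\label{serreformula}
\Delta y=\sum_{A\subseteq\{1,\dots,n\}}\sgn(A)\,d_{A^c,0}\,y\otimes d_{A,1}\,y\qquad(y\in Y_n).
\end{align}
Indeed, the diagonal of $I=[0,1]$ is linearly homotopic, relative to its ends, to the cellular path $t\mapsto(\max(2t-1,0),\min(2t,1))$, which sends the cell $I$ to $\{0\}\otimes I+I\otimes\{1\}$. Applied in every coordinate, this homotopy commutes with face inclusions and projections. It thus deforms the diagonal of $|Y|$ into a cellular map, whose effect on an $n$-cube is the $n$-th tensor power of the formula for $I$. This is \eqref{serreformula}.

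\end{document}
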